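\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{geometry}

\newcommand{\GG}{{\mathbb{G}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Fz}{\cF^{z}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Spin}{\operatorname{Spin}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On character values for $\ell$-adic spetses}
\author{Claude}
\date{Autonomous unpublished manuscript}

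\begin{abstract}
A simply connected $\ZZ_\ell$-spets $\GG$ and a prime power $q$ determine a saturated fusion system $\cF$ on a finite $\ell$-group $S$. Kessar, Malle and Semeraro have proposed values on $S$ for the unipotent characters of $\GG(q)$ and for the characters in its principal block. They conjecture that these functions are $\ell$-adic virtual characters of $S$ and satisfy the congruence of Frobenius. We prove both conjectures for the principal block. For unipotent characters we prove them at all good primes, and at $\ell=2$ for the spets attached to the Benson--Solomon fusion systems. In the two remaining exceptional cases we reduce them to the integrality of Deligne--Lusztig multiplicities. The proof shows that averaging over maximal tori is an $\ell$-integral operation, and deduces that the lattice of $\cF$-stable characters is self-dual for a form built from the order polynomials of centralisers.
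\end{abstract}


\maketitle

\section{Introduction}\label{s:intro}

Let $\ell$ be a prime, $L$ a free $\ZZ_\ell$-module of rank $r$ and $W\le\GL(L)$ a finite group generated by reflections. Let $\phi\in\GL(L)$ normalise $W$ and have finite order prime to $\ell$. We assume throughout that the reflection coset $\GG=(W\phi,L)$ is \emph{simply connected}, meaning that $L=[L,W]$, and that either $\ell$ is odd or $(\ell,W,\phi)=(2,G_{24},1)$. Let $q\in\ZZ_\ell^\times$ have infinite order; the main example is a prime power not divisible by $\ell$.

The theory of $\ell$-compact groups attaches to $(\GG,q)$ a saturated fusion system $\cF$ on a finite $\ell$-group $S$, and to each $s\in S$ a reflection coset $C_\GG(s)\subseteq W\phi$ (see \cite{KMS24}). If $W$ is a Weyl group and $q$ is a prime power, then $\cF$ is the $\ell$-fusion system of a finite reductive group $\GG(q)$, and $C_\GG(s)$ describes the centraliser of $s$. In general there is no such group, and $\cF$ is often exotic.

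Let $\cO$ be the valuation ring of a sufficiently large finite extension $k$ of $\QQ_\ell$. For a finite group $H$ write $\Ch(H)$ for the $\cO$-span of $\Irr(H)$. For a coset $C$ in a finite group, write $\Ch(C)$ for the set of restrictions to $C$ of elements of $\Ch(\langle C\rangle)$. Let $\Ch(S)^\cF$ consist of the elements of $\Ch(S)$ which are \emph{$\cF$-stable}, that is, constant on $\cF$-classes, and let $\Fz$ be a set of fully $\cF$-centralised representatives of these classes.

A reflection coset $C$ has an order polynomial $|C|(x)$, and a class function $c$ on $C$ has a fake degree $F_c^C(x)$; see Section~\ref{ss:cosets}. Put $|\GG:C|_q=|\GG|(q)/|C|(q)$. For a class function $c$ on $W\phi$ define
\[
R_c(s)=F_c^{C_\GG(s)}(q)\qquad(s\in S).
\]
For a finite reductive group and irreducible $c$, this is the restriction to $S$ of an almost character.

When $W$ is spetsial, $\GG$ is called a \emph{$\ZZ_\ell$-spets}. It then has a set of unipotent characters and a Fourier matrix \cite{Lu84,Ma95,BMM14,Mi15}. Kessar, Malle and Semeraro \cite[Section 5]{KMS25} assign to a unipotent character $\chi$ the values
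\begin{equation}\label{e:unip}
\chi(s)=R_{m_\chi}(s),\qquad m_\chi=\sum_{\eta\in\Irr(W\phi)}a_{\chi,\eta}\,\eta,
\end{equation}
where the $a_{\chi,\eta}$ are entries of the Fourier matrix. The values of $m_\chi$ play the role of the multiplicities of $\chi$ in the Deligne--Lusztig characters. When $\ell$ is odd, $\ell\nmid|W|$, $\phi=1$ and $q\equiv1\pmod\ell$, they also define values on $S$ for all characters in the principal block \cite[Sections 3 and 4]{KMS25}; the formula is recalled in \eqref{e:block}. For each of these two families of functions $\chi$ they conjecture that
\begin{enumerate}
\item[(A)] $\chi\in\Ch(S)$;
\item[(B)] $\sum_{s\in\Fz}|\GG:C_\GG(s)|_q\,\chi(s)\equiv0\pmod{|S|\cO}$.
\end{enumerate}
For a character of a finite group, (A) is obvious and (B) is a theorem of Frobenius. We say that $\ell$ is \emph{good} for $\GG$ if all $a_{\chi,\eta}$ lie in $\cO$. Our main result is the following.

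\begin{thm}\label{t:main}
Let $\GG$ be a simply connected $\ZZ_\ell$-spets. Then {\rm(A)} and {\rm(B)} hold in each of the following cases:
\begin{enumerate}
\item[(a)] $\chi$ is unipotent and $\ell$ is good for $\GG$;
\item[(b)] $\chi$ is unipotent, $\ell=2$ and $W=G_{24}$;
\item[(c)] $\chi$ lies in the principal block, where $\ell$ is odd, $\ell\nmid|W|$, $\phi=1$ and $q\equiv1\pmod\ell$.
\end{enumerate}
\end{thm}

Three comments will clarify the scope of this result. First, the conjectures are known for Weyl groups, where they are statements about finite groups. The further evidence in \cite{KMS25} includes explicit values for $G_{24}$ at $\ell=2$, where $\cF$ is a Benson--Solomon fusion system, and for $G_{29}$ at $\ell=5$. Secondly, the denominators of the Fourier matrices involve only bad primes. In particular $\ell$ is good if $\ell\nmid|W|$, or if $W$ is $G(e,1,n)$ or $G(e,e,n)$ with $\ell\nmid e$. So the only irreducible non-rational spetsial cases in which $\ell$ need not be good are
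\[
(W,\ell)=(G_{24},2),\quad (G_{29},5),\quad (G_{34},7).
\]
Thirdly, for the last two pairs our result is conditional. We prove (A) and (B) provided that the multiplicities $m_\chi(g)$ are $\ell$-integral (Corollary~\ref{cor:aguade}). This is a finite condition on the Fourier matrix, independent of $q$, which we have not checked against the tables.

Theorem~\ref{t:main} is deduced from two statements which hold whether or not $W$ is spetsial, and whether or not $\ell$ divides $|W|$.

\begin{thm}\label{t:fake}
If $c\in\Ch(W\phi)$ then $R_c\in\Ch(S)^\cF$.
\end{thm}

\begin{thm}\label{t:frob}
An $\cF$-stable function $f\colon S\to k$ lies in $\Ch(S)$ if and only if
\[
\sum_{s\in\Fz}|\GG:C_\GG(s)|_q\,f(s)\psi(s)\equiv0\pmod{|S|\cO}\qquad\text{for all }\psi\in\Ch(S)^\cF .
\]
In particular {\rm(A)} implies {\rm(B)} for every $\cF$-stable function.
\end{thm}

Our method parallels that of Lawrence and Semeraro \cite{LS25}. They show that averaging over $\cF$-classes preserves $\Ch(S)$, and conclude that $\Ch(S)^\cF$ is self-dual for the inner product of $S$. Self-duality allows membership of a lattice to be tested by inner products. The inner product of $S$ is hard to evaluate on $R_c$, so we use a different form and averaging operator. Each $g\in W\phi$ determines a finite group $T_g$, the $\ell$-part of a maximal torus, whose elements represent $\cF$-classes. We set
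\[
(\pi f)(g)=\frac1{|T_g|}\sum_{t\in T_g}f(t)\qquad(g\in W\phi).
\]
Let $K$ be the lattice of $\cF$-stable functions spanned by the $W$-orbit sums of weights, and let $K^\#$ be its dual for the form \eqref{e:form}. There are two ingredients.

\emph{(i) Averaging is integral (Section~\ref{s:averaging}).} The pairing of $f$ with $R_c$ is the mean over $W\phi$ of $c\cdot u\cdot\pi f$, where $u$ records the $\ell'$-parts of the orders of the tori. We show that $u$ is an $\ell$-adic virtual character, and that for $f\in K$ the mean is a sum of traces of Hecke operators on lattices. Thus $K^\#$ contains $K$ and the functions $R_c$ of Theorem~\ref{t:fake}.

\emph{(ii) Column orthogonality (Section~\ref{s:kernel}).} The identity operator on $\cF$-stable functions has an integral kernel lying in $K\otimes K$. Thus $K^\#\subseteq K$.

It follows that $K$ is self-dual and contains these $R_c$, and a comparison with the inner product of $S$ then gives $K=\Ch(S)^\cF$. For finite reductive groups, a closely related form was studied by Bonnaf\'e and Kessar \cite{BK08}, and Li and Shotton \cite{LiS23} used self-duality in a similar way to identify two lattices at good primes. The kernel in (ii) is the classical B\'ezoutian of a complete intersection; see Scheja and Storch \cite{SS75}.

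Besides standard facts on characters, reflection groups and $\ell$-compact groups, Theorems~\ref{t:fake} and~\ref{t:frob} rely on two results from the literature. Let $X$ be the simply connected $\ell$-compact group with Weyl group $(W,L)$ \cite{AGMV08,DW93}. Let $\sigma$ be the self-equivalence of $BX$ which induces $q\phi^{-1}$ on $L$. We write $b_\ell$ for the $\ell$-part of $b\in\QQ_\ell^\times$.

\begin{thm}[Broto--M{\o}ller, Levi--Oliver]\label{inp:bm}
If $q$ is a prime power, the homotopy fixed point space $BX^{h\sigma}$ is the classifying space of a saturated fusion system $\cF$ on an $\ell$-group $S$ of order $|\GG|(q)_\ell$.
\end{thm}

\begin{proof}
For odd $\ell$ see \cite[Thm. A]{BM07}. The order follows from \cite[Thm. 3.6]{KMS24}, which describes $S$ as an extension of a homocyclic group by a Sylow subgroup of the relative Weyl group. For $\ell=2$ see \cite[Thm. 4.5]{LO02}; here $S$ is a Sylow $2$-subgroup of $\Spin_7(q)$.
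\end{proof}

\begin{thm}[Jeanneret--Osse]\label{inp:jo}
Let $Y=\operatorname{Hom}(L,\ZZ_\ell)$. Restriction to a maximal torus identifies the $\ell$-adic $K$-theory ring of $BX$ with $\ZZ_\ell[[Y]]^W$, and this is a power series ring over $\ZZ_\ell$ in $r$ variables.
\end{thm}

\begin{proof}
See \cite{JO97}. The second assertion uses that $X$ is simply connected.
\end{proof}

\medskip\noindent\textbf{Structure of the paper:} Section~\ref{s:stable} describes the $\cF$-classes and introduces $K$. Sections~\ref{s:averaging} and~\ref{s:kernel} establish (i) and (ii), and Section~\ref{s:selfdual} deduces Theorems~\ref{t:fake}, \ref{t:frob} and~\ref{t:main}(a). The principal block is treated in Section~\ref{s:block} and the bad primes in Section~\ref{s:bad}. Section~\ref{s:example} contains a numerical example.

\section{The ring of $\cF$-stable functions}\label{s:stable}

\subsection{Orders and fake degrees}\label{ss:cosets}
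Put $V=L\otimes\QQ_\ell$ and $\Gamma=\langle W,\phi\rangle$. Let $C=W'g\subseteq\Gamma$, where $W'$ is a reflection group normalised by $g$. Choose basic invariants $f_1,\dots,f_r$ of $k[V]^{W'}$, of degrees $d_i$, with $f_i\circ g=\epsilon_if_i$. Then $N=\sum(d_i-1)$ is the number of reflections in $W'$. Following \cite{BMM14} and \cite[Section 2.2]{KMS25}, set
\[
|C|(x)=x^N\prod_{i=1}^r\epsilon_i^{-2}(x^{d_i}-\epsilon_i),\qquad P_C(x)=\prod_{i=1}^r(1-\epsilon_i^{-1}x^{d_i}).
\]
A \emph{class function} on $C$ is a function invariant under conjugation by $W'$. Its fake degree is
\begin{equation}\label{e:fake}
F_c^C(x)=\frac{P_C(x)}{|W'|}\sum_{h\in C}\frac{c(h)}{\det(1-xh^{-1})}.
\end{equation}

\begin{lem}\label{lem:molien}
We have $F_1^C=1$ and $F_{\det^{-1}}^C(x)=x^N\prod_i\epsilon_i^{-1}$. Hence
\[
|C|(x)=(-1)^rF_{\det^{-1}}^C(x)\,P_C(x).
\]
\end{lem}

\begin{proof}
Molien's formula says that the mean of $\det(1-xh)^{-1}$ over $C$ is $\prod(1-\epsilon_ix^{d_i})^{-1}$. Applied to $C^{-1}$ it gives $F_1^C=1$. Since $\det(h)\det(1-xh^{-1})=(-x)^r\det(1-x^{-1}h)$, it also gives
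\[
F_{\det^{-1}}^C(x)=(-x)^{-r}\prod_i\frac{1-\epsilon_i^{-1}x^{d_i}}{1-\epsilon_ix^{-d_i}}=x^N\prod_i\epsilon_i^{-1}.
\]
The last assertion now follows from the definitions.
\end{proof}

\subsection{The torus}
Let $T=V/L$. Fix an isomorphism between $\QQ_\ell/\ZZ_\ell$ and the $\ell$-power roots of unity in $\bar k$. Then each $y\in Y$ defines a character $e^y$ of $T$, and every character arises from a unique $y$. The group $\Gamma$ acts on $Y$ by $gy=y\circ g^{-1}$. For $g\in W\phi$ put
\[
T_g=\{t\in T: gt=qt\},\qquad D(g)=\det(1-qg^{-1}).
\]
As $q$ has infinite order, $D(g)\neq0$ and $T_g$ is finite of order $D(g)_\ell$. The finite set $\cT=\bigcup_gT_g$ is $W$-stable, and we write $\Omega=\cT/W$. For $t\in\cT$ the set
\[
C(t)=\{g\in W\phi: gt=qt\}
\]
is a coset of the stabiliser $W_t$, and its elements normalise $W_t$.

Let $A=\cO[[Y]]$. Its elements can be evaluated at points of $\cT$. By Theorem~\ref{inp:jo} we may write $A^W=\cO[[z_1,\dots,z_r]]$. We let $\sigma$ act on $A^W$ by $a\mapsto a\circ(q\phi^{-1})$; this equals $a\circ(qg^{-1})$ for every $g\in W\phi$. In particular $(\sigma a)(t)=a(t)$ for $t\in\cT$. Let $\fp_t$ be the kernel of the map $A^W[1/\ell]\to k$ given by evaluation at $t$.

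\begin{lem}\label{lem:local}
Let $t\in\cT$. Then $W_t$ is a reflection group, and the determinant of $1-\sigma$ on $\fp_t/\fp_t^2$ is $P_{C(t)}(q)$.
\end{lem}

\begin{proof}
Let $\hat A_t$ be the completion of $A[1/\ell]$ at the point $t$. The map $y\mapsto\log(e^y/e^y(t))$ is $\ZZ_\ell$-linear and sends a basis of $Y$ to a regular system of parameters. It therefore identifies $\hat A_t$ with the completion of $k[V]$ at the origin, compatibly with all automorphisms of $L$ which fix $t$.

The ring $A$ is finite over $A^W$, and the primes of $A[1/\ell]$ above $\fp_t$ form one $W$-orbit. So the completion of $A^W[1/\ell]$ at $\fp_t$ is $(\hat A_t)^{W_t}$, which is the completion of $k[V]^{W_t}$. It is also a power series ring over $k$ in the $z_i-z_i(t)$. Hence $k[V]^{W_t}$ is a polynomial ring, and $W_t$ is a reflection group by the theorem of Shephard and Todd.

The basic invariants of $W_t$ now give a basis of $\fp_t/\fp_t^2$. For $g\in C(t)$ the automorphism $qg^{-1}$ fixes $t$, so $\sigma$ acts on this basis with eigenvalues $\epsilon_i^{-1}q^{d_i}$.
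\end{proof}

We abbreviate $P_{C(t)}(q)$ to $P(t)$; it is non-zero. Let $K$ be the image of $A^W$ in the algebra $k^\Omega$ of $W$-invariant functions on $\cT$.

\begin{lem}\label{lem:K}
The following hold.
\begin{enumerate}
\item[(a)] $K$ is a finitely generated $\cO$-module which spans $k^\Omega$.
\item[(b)] $K$ is spanned over $\cO$ by the orbit sums $\sum_{y'\in Wy}e^{y'}$ with $y\in Y$.
\item[(c)] If $f\in K$ and $f(0)\in\cO^\times$, then $f$ is invertible in $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Clearly $K\subseteq\cO^\Omega$. Characters separate the points of $\cT$, so $k[Y]$ maps onto $k^\cT$. Now take $W$-invariants.

(b) Choose $n$ with $\ell^n\cT=0$ and put $\ell^m=\ell^n|W|_\ell$. Every element of $K$ comes from $\cO[Y/\ell^mY]^W$, which is spanned by orbit sums. Let $y\in Y$ and let $H\le W$ be the stabiliser of $y+\ell^mY$. Then $y_0=|H|^{-1}\sum_{h\in H}hy$ lies in $y+\ell^nY$ and is fixed by $H$. So on $\cT$ the orbit sum of $y+\ell^mY$ agrees with $\sum_{w\in W/H}e^{wy_0}$, which is an integer multiple of the orbit sum of $y_0$.

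(c) A preimage of $f$ lies outside the maximal ideal of the local ring $A^W$.
\end{proof}

\subsection{The classes of $\cF$}
The set $\cT$, the cosets $C(t)$, the lattice $K$ and the number $|\GG|(q)_\ell$ depend only on $q$ modulo a large power of $\ell$. If $q$ is not a prime power, we may therefore construct $\cF$ from a prime which is $\ell$-adically close to $q$.

\begin{prop}\label{prop:classes}
There is a bijection from the set of $\cF$-classes of $S$ to $\Omega$, sending $1$ to $0$, such that $C_\GG(s)$ is $W$-conjugate to $C(t)$ whenever $s$ corresponds to $t$. Under this bijection $K\subseteq\Ch(S)^\cF$.
\end{prop}

\begin{proof}
Let $Z=\ZZ/\ell^n$, where $\ell^n$ annihilates $S$ and $\cT$. By \cite[Cor. 4.5]{BLO03} and Theorem~\ref{inp:bm}, the $\cF$-classes correspond to the components of
\[
\operatorname{Map}(BZ,BX^{h\sigma})\simeq\operatorname{Map}(BZ,BX)^{h\sigma}.
\]
The components of $\operatorname{Map}(BZ,BX)$ are the spaces $BC_X(t)$, indexed by the $W$-orbits of elements $t\in T$ with $\ell^nt=0$ \cite{DW94,DW95}. Such a component is preserved by $\sigma$ exactly when $t\in\cT$.

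In that case $C_X(t)$ is connected. For odd $\ell$, its group of components is the quotient of $W_t$ by the subgroup generated by reflections \cite[Thm. 7.6]{DW95}, and Lemma~\ref{lem:local} applies. For $\ell=2$ and $t\ne0$, it is the $2$-completion of the centraliser of an element of the simply connected Lie group $\Spin(7)$, which is the centraliser of an involution in $X$ \cite{DW93}. Thus $B=BC_X(t)$ is simply connected, and the fibration $B^{h\sigma}\to B$, whose fibre is the loop space of $B$, shows that $B^{h\sigma}$ is non-empty and connected. This gives the bijection.

The coset $C_\GG(s)$ is defined in \cite[Section 5]{KMS24} by the Weyl group of $C_X(t)$ and the action of $\sigma$ on a maximal torus of $C_X(t)$. These are $W_t$ and the elements $qg^{-1}$, with $g\in W\phi$, which fix $t$. So the coset is $C(t)$.

Finally, by Theorem~\ref{inp:jo} an element $a\in\ZZ_\ell[[Y]]^W$ is an $\ell$-adic $K$-theory class on $BX$. By Atiyah's theorem \cite{At61} its pullback to $BS$ is a $\ZZ_\ell$-combination of characters of $S$. Restricting to $\langle s\rangle$ shows that its value at $s$ is $a(t)$.
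\end{proof}

From now on we identify $\cF$-stable functions on $S$ with elements of $k^\Omega$. We equip this space with the symmetric bilinear form
\begin{equation}\label{e:form}
(f,f')=\sum_{t\in\Omega}\frac{f(t)f'(t)}{P(t)},
\end{equation}
and put $K^\#=\{f\in k^\Omega:(f,K)\subseteq\cO\}$.

\begin{rem}[Conventions]
One could let $\sigma$ induce $q\phi$ and define the $\epsilon_i$ using $g^{-1}$. This replaces every coset by its inverse and does not affect our theorems. To check the normalisation of $|C|(x)$, let $r=1$, let $W$ be cyclic of order $e>1$, let $\phi=1$, and suppose $q\equiv\zeta\pmod\ell$ with $\zeta\in W$. Then $|S|=(q-\zeta)_\ell$, and the sum in (B) for the trivial character is
\[
1+\frac{|S|-1}{e}\cdot\frac{\zeta^2q^{e-1}(q^e-1)}{q-\zeta}.
\]
The last fraction is congruent to $e$ modulo $|S|$, so (B) holds.
\end{rem}

\section{The averaging formula}\label{s:averaging}

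For $g\in\Gamma$ let
\[
u(g)=\frac{\det(1-qg^{-1})_\ell}{\det(1-qg^{-1})}\in\ZZ_\ell^\times,
\]
so that $u(g)=|T_g|/D(g)$ for $g\in W\phi$. Recall that $(\pi f)(g)$ is the mean of $f$ over $T_g$.

\begin{lem}[Averaging formula]\label{lem:average}
For every class function $c$ on $W\phi$ and every $f\in k^\Omega$,
\[
(R_c,f)=\frac1{|W|}\sum_{g\in W\phi}c(g)\,u(g)\,(\pi f)(g).
\]
\end{lem}

\begin{proof}
By \eqref{e:fake} and \eqref{e:form},
\[
(R_c,f)=\sum_{t\in\Omega}\frac1{|W_t|}\sum_{g\in C(t)}\frac{c(g)f(t)}{D(g)}=\frac1{|W|}\sum_{t\in\cT}\sum_{g\in C(t)}\frac{c(g)f(t)}{D(g)}.
\]
Now exchange the sums, noting that $g\in C(t)$ if and only if $t\in T_g$.
\end{proof}

The difficulty is the denominator $|W|$, which may be divisible by $\ell$. We first show that $u$ can be absorbed into $c$.

\begin{lem}\label{lem:unit}
The function $u$ lies in $\Ch(\Gamma)$.
\end{lem}

\begin{proof}
Let $n(g)=u(g^{-1})^{-1}$ be the $\ell'$-part of $\det(1-qg)$. For any finite group $H$, the ring $\cO^H$ is integral over $\Ch(H)$, so an element of $\Ch(H)$ with unit values is invertible in $\Ch(H)$. It therefore suffices to prove that $n\in\Ch(\Gamma)$. By Brauer's induction theorem \cite[Thm. 18]{Ser77} this can be tested on $\ell$-elementary subgroups. Every $\cO$-valued function on a cyclic $\ell'$-subgroup is an $\cO$-combination of its characters. So we must show that $x\mapsto n(hx)$ lies in $\Ch(Q)$ whenever $h\in\Gamma$ is an $\ell'$-element and $Q\le C_\Gamma(h)$ is an $\ell$-group.

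Write $q=\zeta q_1$ with $\zeta^{\ell-1}=1$ and $q_1\equiv1\pmod\ell$. Let $V_0\subseteq V$ be the $\zeta^{-1}$-eigenspace of $h$ and $V_1$ its $h$-stable complement. The function
\[
x\mapsto\det(1-qhx\mid V_1)=\sum_i(-q)^i\operatorname{tr}(hx\mid\Lambda^iV_1)
\]
lies in $\Ch(Q)$ and has unit values. It remains to treat the $\ell'$-part of $\det(1-q_1x\mid V_0)$.

The character of $Q$ on $V_0$ is rational-valued, because the cyclotomic polynomials of $\ell$-power index are irreducible over $\QQ_\ell$. The Schur indices of $Q$ are trivial: for odd $\ell$ this is Roquette's theorem \cite{Ro58}, and for $\ell=2$ the group $Q$ embeds in $C_2\times D_8$. By the Ritter--Segal theorem \cite{Ri72,Seg72}, the character is thus a difference of permutation characters. By multiplicativity we may assume that $V_0$ is the permutation module of a $Q$-set $Z$. The function in question is then
\begin{equation}\label{e:cycles}
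x\mapsto\prod_{j\ge0}\gamma_j^{\,c_j(x)},
\end{equation}
where $c_j(x)$ counts the cycles of $x$ on $Z$ of length $\ell^j$, and $\gamma_j$ is the $\ell'$-part of $1-q_1^{\ell^j}$.

We claim that $\gamma_j\equiv\gamma_{j-1}\pmod{\ell^j}$ for $j\ge1$. This is trivial if $\ell^j=2$. Otherwise put $b=q_1^{\ell^{j-1}}$. Then $b\equiv1$ modulo $\ell^j$, and modulo $2^{j+1}$ if $\ell=2$. Hence
\[
\frac{b^\ell-1}{\ell(b-1)}=\sum_{i=1}^\ell\frac1\ell\binom\ell i(b-1)^{i-1}\equiv1\pmod{\ell^j},
\]
and the claim follows. So there are $n_i\in\ZZ_\ell$ with $\gamma_j=\sum_{i\le j}\ell^in_i$.

Only finitely many $n_i$ enter \eqref{e:cycles}, the function depends continuously on them, and $\Ch(Q)$ is closed. We may therefore assume that they are non-negative integers. Let $\rho$ be a permutation of a finite set $B$ having $n_i$ cycles of length $\ell^i$. Then $\rho^{\ell^j}$ has $\gamma_j$ fixed points, and \eqref{e:cycles} counts the fixed points of $(\rho,x)$ on the set of maps $Z\to B$. It is thus the restriction to $\{\rho\}\times Q$ of a character of $\langle\rho\rangle\times Q$. Its inner products with $\Irr(Q)$ are algebraic integers lying in $k$, so it belongs to $\Ch(Q)$.
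\end{proof}

We state the next result for subcosets, as this will be needed in Section~\ref{s:block}.

\begin{prop}\label{prop:integral}
Let $W'\le W$ be normalised by $g_0\in W\phi$ and put $C=W'g_0$. If $f\in\cO[Y]^{W'}$ and $c\in\Ch(C)$, then
\[
\frac1{|W'|}\sum_{g\in C}c(g)\,u(g)\,(\pi f)(g)\in\cO .
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:unit} we have $cu\in\Ch(C)$. So it suffices to show that the mean of $\eta\cdot\pi f$ over $C$ lies in $\cO$ when $\eta$ is the character of an $\cO\langle C\rangle$-lattice $E$.

Write $f=\sum_ym(y)e^y$, with $m$ finitely supported and $W'$-invariant. The map $1-qg^{-1}$ induces an isomorphism $T/T_g\to T$. So $e^y$ is trivial on $T_g$ if and only if $y=x-q\,gx$ for some $x\in Y$, which is then unique. Hence
\[
(\pi f)(g)=\sum_{x\in Y}m(x-q\,gx).
\]
For $x\in Y$ let $H=W'_x$ be its stabiliser, and define
\[
\theta_x=\frac1{|H|}\sum_{g\in C}m(x-q\,gx)\,g\in k\langle C\rangle .
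\]
Only finitely many $\theta_x$ are non-zero, and $\theta_{wx}=w\theta_xw^{-1}$ for $w\in W'$. Therefore
\[
\frac1{|W'|}\sum_{g\in C}\eta(g)(\pi f)(g)=\sum_{x\in Y/W'}\eta(\theta_x).
\]

The coefficient $m(x-q\,gx)$ is unchanged when $g$ is multiplied by an element of $H$ on either side. Invariance on the left shows that $\theta_x$ maps $k\otimes E$ into $k\otimes E^H$. So $\eta(\theta_x)$ is the trace of $\theta_x$ on $k\otimes E^H$. Invariance on the right shows that $\theta_x$ acts on this space as $\sum_{g\in C/H}m(x-q\,gx)\,g$. It therefore maps $E^H$ into $E\cap(k\otimes E^H)=E^H$, and its trace lies in $\cO$.
\end{proof}

\begin{cor}\label{cor:contained}
We have $R_c\in K^\#$ for all $c\in\Ch(W\phi)$, and $K\subseteq K^\#$.
\end{cor}

\begin{proof}
The first assertion follows from Lemmas~\ref{lem:K}(b) and~\ref{lem:average} and Proposition~\ref{prop:integral}. Since $R_1=1$ and $K$ is a ring, $(f,f')=(R_1,ff')\in\cO$ for all $f,f'\in K$.
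\end{proof}

\section{Column orthogonality}\label{s:kernel}

The reverse inclusion comes from an analogue of the second orthogonality relation.

\begin{prop}\label{prop:kernel}
There are finitely many $a_i,b_i\in K$ such that for all $t,t'\in\cT$,
\[
\sum_ia_i(t)b_i(t')=\begin{cases}P(t)&\text{if }t'\in Wt,\\0&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}
Put $G_i=z_i-\sigma z_i\in\cO[[z]]$, where $z=(z_1,\dots,z_r)$. Take a second set of variables $z'$ and choose $B_{ij}\in\cO[[z,z']]$ with
\begin{equation}\label{e:bezout}
G_i(z)-G_i(z')=\sum_jB_{ij}(z,z')(z_j-z_j').
\end{equation}
Let $\Delta=\det(B_{ij})$ and write $\Delta(t,t')$ for its value at $(z(t),z(t'))$. Each monomial in $z,z'$ defines a function on $\Omega\times\Omega$ lying in $K\otimes_\cO K$. This module is finitely generated, hence closed, so it contains $\Delta$. Thus $\Delta(t,t')=\sum_ia_i(t)b_i(t')$ for suitable $a_i,b_i\in K$.

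Every $G_i$ vanishes on $\cT$. If $t'\notin Wt$, then $z(t)\ne z(t')$ by Lemma~\ref{lem:K}(a). So \eqref{e:bezout} gives a non-zero vector annihilated by the matrix $(B_{ij}(z(t),z(t')))$, and $\Delta(t,t')=0$.

For the diagonal, substitute $z'=z(t)$ in \eqref{e:bezout} and reduce modulo $\fp_t^2$. This shows that $(B_{ij}(z(t),z(t)))$ is the matrix of $1-\sigma$ on $\fp_t/\fp_t^2$ in the basis $z_j-z_j(t)$. Hence $\Delta(t,t)=P(t)$ by Lemma~\ref{lem:local}.
\end{proof}

\begin{cor}\label{cor:contains}
We have $K^\#\subseteq K$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:kernel} and \eqref{e:form}, every $f\in k^\Omega$ satisfies $f=\sum_i(f,b_i)\,a_i$. If $f\in K^\#$, the coefficients lie in $\cO$.
\end{proof}

\section{Self-duality and the Frobenius congruence}\label{s:selfdual}

\begin{prop}\label{prop:selfdual}
We have $K^\#=K=\Ch(S)^\cF$. Moreover the function
\[
\nu(s)=P(s)\,\frac{|s^\cF|}{|S|},
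\]
where $s^\cF$ is the $\cF$-class of $s$, is an invertible element of this ring.
\end{prop}

\begin{proof}
Corollaries~\ref{cor:contained} and~\ref{cor:contains} give $K^\#=K$. For $f\in k^\Omega$ we have
\[
(\nu,f)=\frac1{|S|}\sum_{s\in S}f(s),
\]
which lies in $\cO$ if $f\in\Ch(S)^\cF$. Since $K\subseteq\Ch(S)^\cF$ by Proposition~\ref{prop:classes}, it follows that $\nu\in K^\#=K$. By Theorem~\ref{inp:bm} and Lemma~\ref{lem:molien}, the value of $\nu$ at the identity is a unit. So $\nu$ is invertible in $K$ by Lemma~\ref{lem:K}(c).

Now let $f\in\Ch(S)^\cF$. For $a\in K$ we have $(\nu f,a)=(\nu,fa)\in\cO$. Hence $\nu f\in K^\#=K$, and so $f\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fake}]
By Corollary~\ref{cor:contained} and Proposition~\ref{prop:selfdual}, $R_c\in K^\#=\Ch(S)^\cF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:frob}]
Put $\St=R_{\det^{-1}}$. This lies in $K$ by Theorem~\ref{t:fake}, and it is invertible there by Lemmas~\ref{lem:molien} and~\ref{lem:K}(c). Lemma~\ref{lem:molien} also gives
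\begin{equation}\label{e:order}
|C_\GG(s)|(q)=(-1)^r\St(s)P(s).
\end{equation}
Therefore
\[
\sum_{s\in\Fz}|\GG:C_\GG(s)|_q\,f(s)\psi(s)=(-1)^r\,|\GG|(q)\cdot(f,\St^{-1}\psi).
\]
We have $|\GG|(q)\cO=|S|\cO$, and $\St^{-1}\psi$ runs over $K$ as $\psi$ does. So the congruences hold if and only if $f\in K^\#=\Ch(S)^\cF$. Taking $\psi=1$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
If $\ell$ is good then $m_\chi\in\Ch(W\phi)$. So (A) follows from \eqref{e:unip} and Theorem~\ref{t:fake}, and (B) from Theorem~\ref{t:frob}.
\end{proof}

The unit $\nu$ relates our form to the one in \cite{LS25}. It lets us transfer their results to $\GG(q)$.

\begin{cor}
\begin{enumerate}
\item[(a)] For $s\in\Fz$ we have $|C_S(s)|\,\cO=|C_\GG(s)|(q)\,\cO$.
\item[(b)] The formula for induction from $S$ to $\GG(q)$,
\[
\psi^\GG(s)=\frac{|C_\GG(s)|(q)}{|S|}\sum_{s'\in s^\cF}\psi(s'),
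\]
defines a surjection $\Ch(S)\to\Ch(S)^\cF$.
\end{enumerate}
\end{cor}

\begin{proof}
The values of $\nu$ and $\St$ are units, and $|s^\cF|_\ell=[S:C_S(s)]$ by \cite[Thm. 7.4]{LS25}. So (a) follows from \eqref{e:order}. The function $\psi^\GG$ is $(-1)^r\St\cdot\nu$ times the average of $\psi$ over $\cF$-classes. This averaging maps $\Ch(S)$ onto $\Ch(S)^\cF$ by \cite[Prop. 5.1]{LS25}, which proves (b).
\end{proof}

\section{Characters in the principal block}\label{s:block}

Lusztig induction is adjoint to restriction for the form \eqref{e:form}, so self-duality makes it integral. Let $W'\le W$ be a parabolic subgroup normalised by $g_0\in W\phi$, and put $C=W'g_0$. For $t\in\cT$ let $C'(t)=C\cap C(t)$. If non-empty, this is a coset of $W'_t$. That group is a parabolic subgroup of $W_t$, hence a reflection group by Steinberg's theorem.

\begin{prop}\label{prop:induction}
Let $c\in\Ch(C)$ and let $y\in Y$ be fixed by $W'$. Define
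\[
I(t)=\sum_{t'}\frac{P(t)}{P_{C'(t')}(q)}\,e^y(t')\,F_c^{C'(t')}(q),
\]
where $t'$ runs over representatives of the $W'$-orbits in $Wt$ with $C'(t')\neq\emptyset$. Then $I\in\Ch(S)^\cF$.
\end{prop}

\begin{proof}
Let $f\in\cO[Y]^W$. Exchanging sums as in Lemma~\ref{lem:average} gives
\[
(I,f)=\sum_{t'\in\cT/W'}\frac1{|W'_{t'}|}\sum_{g\in C'(t')}\frac{c(g)\,(e^yf)(t')}{D(g)}
=\frac1{|W'|}\sum_{g\in C}c(g)\,u(g)\,\pi(e^yf)(g).
\]
This lies in $\cO$ by Proposition~\ref{prop:integral}. Hence $I\in K^\#=\Ch(S)^\cF$.
\end{proof}

Now assume the hypotheses of Theorem~\ref{t:main}(c). Then $S=\cT=T_1$, the $\cF$-classes are the $W$-orbits, and $C(t)=W_t$ \cite[Section 2.3]{KMS25}. For a parabolic subgroup $H\le W$ let $p_H(x)=P_H(x)/(1-x)^r$ be its Poincar\'e polynomial. Let $S_\lambda(x)$, for $\lambda\in\Irr(H)$, be the Schur elements of its spetsial Hecke algebra; that of the trivial character is $p_H$.

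The characters in the principal block are indexed by pairs $(\theta,\eta)$ with $\theta\in\Irr(S)$ and $\eta\in\Irr(W')$, where $W'$ is the stabiliser of $\theta$ in $W$. By \cite[Def. 3.2 and Section 4]{KMS25} their values are
\begin{equation}\label{e:block}
\gamma^W_{\theta,\eta}(t)=\sum_{t'\in Wt/W'}\theta(t')\sum_{\lambda\in\Irr(W'_{t'})}\big\langle\eta|_{W'_{t'}},\lambda\big\rangle\,\frac{p_{W_{t'}}(q)}{S_\lambda(q)} .
\end{equation}
It is shown in \cite[Section 5]{KMS25} that the two definitions agree where both apply: $\gamma^W_{1,\eta}$ is the function \eqref{e:unip} of the corresponding unipotent character.

\begin{proof}[Proof of Theorem~\ref{t:main}(c)]
Choose $y\in Y$ such that $e^y$ restricts to $\theta$. As $\ell\nmid|W'|$, we may average $y$ over $W'$ and assume that it is fixed by $W'$. Then $W'=W_y$ is parabolic, and so spetsial.

We have $L=[L,W']\oplus L^{W'}$, and $(W',[L,W'])$ is a simply connected $\ZZ_\ell$-spets whose reflection group has order prime to $\ell$. The agreement just quoted, applied to this spets, gives $c\in\Ch(W')$ with
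\[
\sum_{\lambda\in\Irr(W'_t)}\big\langle\eta|_{W'_t},\lambda\big\rangle\,\frac{p_{W'_t}(q)}{S_\lambda(q)}=F_c^{W'_t}(q).
\]
This holds for all $t\in S$, because $W'_t$ depends only on the component of $t$ in the first summand. Since $p_{W_{t'}}(q)/p_{W'_{t'}}(q)=P(t)/P_{W'_{t'}}(q)$ for $t'\in Wt$, the function \eqref{e:block} is the function $I$ of Proposition~\ref{prop:induction} for $C=W'$. This proves (A), and (B) follows from Theorem~\ref{t:frob}.
\end{proof}

\section{Bad primes}\label{s:bad}

At a bad prime $m_\chi$ need not lie in $\Ch(W)$, but self-duality still gives a practical test. Let $\phi=1$. For a $W$-orbit $\Xi\subseteq Y$ let $n(g)$ be the number of $y\in\Xi$ with $e^y$ trivial on $T_g$, that is, with $y\in(1-qg)Y$. By Lemmas~\ref{lem:K}(b) and~\ref{lem:average} and Proposition~\ref{prop:selfdual}, a class function $c$ on $W$ satisfies $R_c\in\Ch(S)$ if and only if
\begin{equation}\label{e:test}
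\frac1{|W|}\sum_{g\in W}c(g)\,u(g)\,n(g)\in\cO\qquad\text{for every orbit }\Xi .
\end{equation}

\subsection{The Benson--Solomon spets}
Let $\ell=2$ and $W=G_{24}=\langle-1\rangle\times\GL_3(2)$. Let $\eta_3$ be the reflection character, $\eta_6$ its symmetric square and $\eta_8$ an irreducible character of degree $8$. Put
\[
\rho_1=\eta_3+\bar\eta_3+\eta_6,\qquad\rho_2=\det\cdot\,\rho_1,\qquad\rho_3=\eta_8+\det\cdot\,\eta_8 .
\]
These are the sums over the three families of $\Irr(W)$ with more than one member. The fake degrees in each family are linearly independent, so $m_\chi$ can be read off from the degree of $\chi$, listed in \cite[Appendix A]{BMM14}. If $m_\chi\notin\Ch(W)$, then up to a unit factor it is $\frac12(\eta_8\pm\det\cdot\,\eta_8)$ or
\[
\tfrac12(\alpha_1\eta_3+\alpha_2\bar\eta_3+\alpha_3\eta_6)\,{\det}^i\qquad\text{with }\alpha_j\in\{\pm1,\pm1/\sqrt{-7}\}\subseteq\ZZ_2^\times .
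\]
Thus every $m_\chi$ lies in $\Ch(W)+\sum_i\cO\rho_i/2$. So Theorem~\ref{t:main}(b) follows from Theorems~\ref{t:fake} and~\ref{t:frob} and the next result.

\begin{prop}
For $i=1,2,3$ we have $R_{\rho_i}\in2\Ch(S)$.
\end{prop}

\begin{proof}
We verify \eqref{e:test} for $c=\rho_i/2$. Replacing $q$ by $-q$ has the same effect on \eqref{e:test} as replacing $c(g)$ by $c(-g)$, which changes $\rho_i/2$ by an element of $\Ch(W)$. So we may assume that $(q-1)_2=2^a$ with $a\ge2$.

The subgroup $\Spin(7)$ of $X$ has maximal rank \cite{DW93}. We may therefore take
\[
Y=\ZZ_2^3\cup(\tfrac12+\ZZ_2)^3,
\]
with $W$ containing the signed permutation matrices. Let $v=\operatorname{diag}(1,1,-1)$, let $w$ be the rotation $(x_1,x_2,x_3)\mapsto(-x_2,x_1,x_3)$, and let $g_3,g_7\in W$ have orders $3$ and $7$. The $\rho_i$ vanish outside the following classes.
\[
\begin{array}{c|ccccccc}
g&1&w&v&-w&g_3&g_7&g_7^{-1}\\\hline
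|g^W|&1&42&21&42&56&24&24\\
\rho_1&12&2&4&-2&0&-2&-2\\
\rho_2&12&2&-4&2&0&-2&-2\\
\rho_3&16&0&0&0&-2&2&2
\end{array}
\]
Fix an orbit $\Xi$ and put $h(g)=u(g)n(g)\in\ZZ_2$. If $\Xi=\{0\}$ then $n=1$. Otherwise every $n(g)$ is even, since $-1\in W$. In both cases all values of $h$ have the same parity. As $|W|=336$, the mean of $\rho_3h$ is
\[
\tfrac1{21}h(1)-\tfrac13h(g_3)+\tfrac17\big(h(g_7)+h(g_7^{-1})\big),
\]
which is even. Four times the mean of $\rho_1h$ or $\rho_2h$ is
\[
\tfrac17h(1)+h(w)\pm\big(h(v)-h(-w)\big)-\tfrac47\big(h(g_7)+h(g_7^{-1})\big).
\]
So it remains to prove that
\begin{equation}\label{e:mod8}
h(w)-h(1)\pm\big(h(v)-h(-w)\big)\equiv0\pmod8 .
\end{equation}

Consider the units $\alpha=(1-q)/2^a$, $\beta=(1+q)/2$ and $\gamma=(1+q^2)/2$; note that $\gamma\equiv1\pmod4$. Since every unit squares to $1$ modulo $8$,
\[
u(1)\equiv\alpha,\quad u(w)\equiv\alpha\gamma,\quad u(v)\equiv\beta,\quad u(-w)\equiv\beta\gamma\pmod8 .
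\]
If $\Xi=\{0\}$, the left side of \eqref{e:mod8} is congruent to $(\gamma-1)(\alpha\mp\beta)$, which is divisible by $8$. Otherwise $n$ is even, and the left side is congruent to
\begin{equation}\label{e:mod8b}
\alpha\big(n(w)-n(1)\big)\pm\beta\big(n(v)-n(-w)\big).
\end{equation}

Let $Q$ be the group, of order $16$, of signed permutations preserving the third axis. It centralises $v$ and conjugates $w$ to $w^{\pm1}$. The groups $T_w$ and $T_{-w}$ have orders $2^{a+1}$ and $4$, so $q^2$ acts trivially on them, and $T_{\pm w^{-1}}=T_{\pm w}$. Hence $Q$ preserves $(1-qg)Y$ for $g\in\{1,w,v,-w\}$. Modulo $8$, only $Q$-orbits of length less than $8$ contribute to $n(g)$. These are the orbits of $(0,0,b)$, of length $2$, and of $(b,0,0)$ and $(b,b,0)$, of length $4$, where $0\ne b\in\ZZ_2$.

A vector with a zero coordinate lies in $Y$ exactly when it lies in $\ZZ_2^3$. On the first two coordinates, identified with $\ZZ_2[\sqrt{-1}]$, the maps $1\mp qw$ are multiplication by uniformisers. So the conditions for membership of $(1-qg)Y$ are as follows.
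\[
\begin{array}{c|cccc}
&g=1&g=w&g=v&g=-w\\\hline
(0,0,b)&2^a\mid b&2^a\mid b&2\mid b&2\mid b\\
(b,0,0)&2^a\mid b&2\mid b&2^a\mid b&2\mid b\\
(b,b,0)&2^a\mid b&\text{always}&2^a\mid b&\text{always}
\end{array}
\]
An orbit of length $2$ thus contributes $0$ to \eqref{e:mod8b}, and an orbit of length $4$ contributes $0$ or $4(\alpha\mp\beta)$. Both are divisible by $8$.
\end{proof}

\subsection{The Aguad\'e spetses}

\begin{prop}\label{prop:aguade}
Suppose that $\ell$ is odd, $\phi=1$, $r=\ell-1$ and $|W|_\ell=\ell$. Let $c$ be an $\cO$-valued class function on $W$ whose mean lies in $\cO$. Then $R_c\in\Ch(S)$.
\end{prop}

\begin{proof}
Write the sum in \eqref{e:test} as $\sum c(g)u(g)n(g)/|C_W(g)|$, taken over class representatives. A term can fail to be integral only if $g$ commutes with an element $x\in W$ of order $\ell$, and then $|C_W(g)|_\ell=\ell$. Since $r=\ell-1$, the characteristic polynomial of $x$ is the cyclotomic polynomial $\Phi_\ell$.

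In particular $x$ fixes no non-zero element of $Y$, and it preserves $(1-qg)Y$. So $\ell$ divides $n(g)$ if $\Xi\ne\{0\}$, and \eqref{e:test} holds for these orbits.

Let $\Xi=\{0\}$. The element $g$ is a root of unity in the field $\QQ_\ell[x]$, so $g=\zeta x^i$ for a scalar $\zeta$ with $\zeta^{\ell-1}=1$. Put $b=q/\zeta$. Then $D(g)$ is $(1-b)^{\ell-1}$ or $\Phi_\ell(b)$. We have $\Phi_\ell(b)\equiv1\pmod\ell$ if $b\not\equiv1\pmod\ell$, and $\Phi_\ell(b)\equiv\ell\pmod{\ell^2}$ otherwise. So $u(g)\equiv1\pmod\ell$ in every case. The sum in \eqref{e:test} therefore differs from the mean of $c$ by an element of $\cO$.
\end{proof}

\begin{cor}\label{cor:aguade}
Let $(W,\ell)$ be $(G_{29},5)$ or $(G_{34},7)$, with $\phi=1$. Then {\rm(A)} and {\rm(B)} hold for every unipotent character $\chi$ such that $m_\chi$ takes values in $\cO$.
\end{cor}

\begin{proof}
Both groups satisfy the hypotheses of Proposition~\ref{prop:aguade}. The mean of $m_\chi$ is $a_{\chi,1}$. This is $0$ or $1$, since the trivial character forms a family by itself. Now apply Proposition~\ref{prop:aguade} and Theorem~\ref{t:frob}.
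\end{proof}

\section{An example}\label{s:example}

Take $\ell=3$, $\phi=1$, $q=4$ and $W=G_{12}\cong\GL_2(3)$, with degrees $6$ and $8$. This group is neither rational nor spetsial, and its order is divisible by $\ell$. We have $|S|=27$. The set $\cT$ is the $3$-torsion subgroup of $T$, and $W$ permutes its eight non-zero elements transitively. So there are two $\cF$-classes, represented by $1$ and $s$ say, and $C_\GG(s)$ is the Weyl group of $\SL_3$. An $\cO$-valued $\cF$-stable function $f$ lies in $\Ch(S)$ exactly when $f(1)\equiv f(s)\pmod{27}$.

Theorem~\ref{t:fake} therefore predicts a congruence modulo $27$ between the fake degree of each $\eta\in\Irr(W)$ and that of its restriction to $C_\GG(s)$. The table confirms it.
\[
\begin{array}{c|l|l|r}
\eta(1)&R_\eta(1)&R_\eta(s)&(R_\eta(1)-R_\eta(s))/27\\\hline
1&1&1&0\\
1&q^{12}&q^3&621376\\
2&q+q^{11}&q+q^2&155344\\
2&q^4+q^8&q+q^2&2436\\
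2&q^5+q^7&q+q^2&644\\
3&q^2+q^4+q^6&1+q+q^2&161\\
3&q^6+q^8+q^{10}&q+q^2+q^3&41412\\
4&q^3+q^5+q^7+q^9&1+q+q^2+q^3&10353
\end{array}
\]
Furthermore
\[
|\GG:C_\GG(s)|_q=\frac{q^{12}(q^6-1)(q^8-1)}{q^3(q^2-1)(q^3-1)}=4^9\cdot65\cdot4369\equiv-1\pmod{27}.
\]
So for an $\cO$-valued $\cF$-stable function $f$, the congruence (B) reads $f(1)\equiv f(s)\pmod{27}$, in agreement with Theorem~\ref{t:frob}.

\section{Concluding remarks}

\begin{rem}
Suppose that $c\in\Ch(W\phi)$ and that $R_c$ takes values in $\ZZ$. Since $C(t)$ depends only on $\langle t\rangle$, the inner products of $R_c$ with $\Irr(S)$ lie in $\ZZ[1/\ell]$. By Theorem~\ref{t:fake} they lie in $\ZZ$, so $R_c$ is a virtual character of $S$ in the ordinary sense.
\end{rem}

\begin{rem}
Kessar, Malle and Semeraro also conjecture an orthogonality relation for the principal block \cite[Conj. 1.1]{KMS25}, and prove it when the Hecke algebra of $W$ is strongly symmetric. We do not remove that hypothesis. When $\ell$ divides $|W|$ they define values only for unipotent characters. Proposition~\ref{prop:induction} supplies candidates for the characters obtained by Lusztig induction from Levi subcosets, and shows that they satisfy (A) and (B).
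\end{rem}

\end{document}
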